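\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}[1]{[\![#1]\!]}

\title{The Davey--Stewartson and NLS Approximations\\ for Water Waves with Arbitrary Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that localized wave packets of the full three-dimensional gravity--capillary water wave problem follow the Davey--Stewartson system for as long as its solution is smooth. The theorem holds for every positive surface tension, in finite and infinite depth, for envelopes of any size, and for all but at most five carrier wave numbers. It includes packets that outrun the long waves, for which the mean flow equation is hyperbolic and the packet leaves a wake. For the two-dimensional problem the same proof justifies the nonlinear Schr\"odinger equation with no stability condition on the three-wave resonances.
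\end{abstract}

\section{Introduction}

The water wave problem with surface tension describes an ideal irrotational fluid in the region $-h<y<\eta(x,t)$, $x\in\R^d$. The fluid is two-dimensional if $d=1$ and three-dimensional if $d=2$. After scaling, gravity equals $1$, the depth $h$ is $1$ or $\infty$, and the surface tension is a number $\sigma>0$. Let $\psi$ be the velocity potential on the surface and $G(\eta)$ the Dirichlet--Neumann operator. The equations are \cite{Z,CS}
\begin{equation}\label{WW}
\partial_t\eta=\frac{\delta H}{\delta\psi},\quad \partial_t\psi=-\frac{\delta H}{\delta\eta},\qquad
H=\int \tfrac12\psi G(\eta)\psi+\tfrac12\eta^2+\sigma\big(\sqrt{1+|\nabla\eta|^2}-1\big)\,dx .
\end{equation}
We use the complex unknown
\[
u=\rho(D)\eta+ig(D)\psi,\qquad \rho(\xi)=\sqrt{1+\sigma|\xi|^2},\quad g(\xi)=\sqrt{|\xi|\tanh(h|\xi|)} .
\]
The dispersion relation is $\omega=\rho g$. Fix a wave vector $k=k_0e_1$ with $k_0>0$, and put $\omega_0=\omega(k)$ and $c=\partial_1\omega(k)$. A wave packet has the form
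\[
u\approx\e A(X,T)e^{i\theta},\qquad \theta=k\cdot x-\omega_0t,\quad X=\e(x-cte_1),\quad T=\e^2t .
\]
Formal expansions \cite{Z,DS,DR,AS} lead to the Davey--Stewartson system
\begin{equation}\label{DS}
i\partial_TA+\tfrac12\nabla\cdot\big(\omega''(k)\nabla A\big)=\nu_1|A|^2A+\nu_2A\,\partial_1^2\varphi,\qquad (c^2\partial_1^2-\Delta)\varphi=|A|^2 .
\end{equation}
Here $\omega''(k)$ is the Hessian, and the real constants $\nu_j$ are given in (\ref{nu}). There are two cases.

\textbf{Case (E):} $h=\infty$, or $d=1$, or $c<1$. If $h=\infty$, then $\nu_2=0$ and $\varphi$ is not needed. Otherwise $\nabla^2\varphi$ is obtained from $|A|^2$ by a bounded Fourier multiplier. For $d=1$ or $h=\infty$, (\ref{DS}) is the cubic NLS equation. We set $\ell=1$.

\textbf{Case (H):} $h=1$, $d=2$ and $c>1$. The equation for $\varphi$ is hyperbolic, and we take the solution that trails the packet:
\begin{equation}\label{wake}
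\varphi(X,T)=\frac1{2\sqrt{c^2-1}}\int_{X'_1<-\sqrt{c^2-1}\,|X'_2|}|A(X-X',T)|^2\,dX' .
\end{equation}
We set $\ell=\log(1/\e)$.

Cummings and Wayne \cite{CW} justified the NLS approximation for a model of gravity waves, on the whole lifetime of $A$ and for an open set of data, as a step towards the full problem. We prove such a theorem for (\ref{WW}). Surface tension brings three obstacles that their model does not have. The nonlinearity loses $3/2$ derivatives, and for $d=2$ the resonances $\omega(\xi+k)=\omega(\xi)+\omega_0$ reach arbitrarily high frequencies. Next, the carrier can decay into two waves from the set
\[
\Gamma=\{\xi\neq0,k:\ \omega(\xi)+\omega(k-\xi)=\omega_0\}.
\]
In deep water, for example, $\Gamma\ne\emptyset$ whenever $\sigma k_0^2\ge2$. On a uniform wave train such pairs grow like $e^{C\e t}$, much too fast for times of order $\e^{-2}$. Finally, in case (H) the resonance curves pass through $0$ and $k$, where the packet and its mean flow are concentrated.

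\begin{theorem}\label{main}
Let $d\in\{1,2\}$, $h\in\{1,\infty\}$ and $\sigma>0$. Assume that
\begin{equation}\label{NR}
\omega(jk)\ne j\omega_0\ \text{ for } j=2,3,4,5,\qquad c\neq1\ \text{ if } h=1 .
\end{equation}
Let $T_0>0$ and let $A\in C^\infty([0,T_0],\mathcal S(\R^d))$ solve (\ref{DS}). Then there are $\e_0,C>0$, $\beta\ge3$ and, for $0<\e<\e_0$, smooth functions $u_a$ with the following property. For all initial data with $\|u(0)-u_a(0)\|_{H^{9/2}}\le\e^{\beta+1}$, problem (\ref{WW}) has a unique solution $u\in L^\infty H^{9/2}\cap C^0H^4$ on $[0,T_0/\e^2]$, and on this interval
\[
\|u-u_a\|_{H^{9/2}}\le C\e^3,\qquad
\|u-\e Ae^{i\theta}\|_{L^\infty}+\Big\|\eta-\frac{\e}{\rho(k)}\re(Ae^{i\theta})\Big\|_{L^\infty}\le C\e^2\ell .
\]
In case (E) one can take $\beta=3$.
\end{theorem}

For given $\sigma$ and $h$, condition (\ref{NR}) excludes at most five values of $k_0$. In case (H) the theorem confirms the radiation condition (\ref{wake}). As in \cite{CW}, the data are prepared, in the sense that $u_a$ contains higher order corrections. The constants are not uniform as $\sigma\to0$. For the Cauchy problem for (\ref{DS}) see \cite{GS,LP,Ha}.

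The proof has three main ingredients. The second variation of energy minus momentum controls high frequencies, with no normal form. A convexity property of $\omega$ shows that both products of a decay are slower than the packet, so they leave it together after a bounded amplification. In case (H), the resonant long waves and the short scales of the envelope move in transversal directions, which rules out a feedback between them.

Consistency of the expansion was proved by Craig, Sulem and Sulem \cite{CSS1} and, in three dimensions, by Craig, Schanz and Sulem \cite{CSS2}. For $\sigma=0$, error estimates on the time scale $\e^{-2}$ are due to Totz and Wu \cite{TW}, Ifrim and Tataru \cite{IT}, and D\"ull, Schneider and Wayne \cite{DSW} in two dimensions, and to Totz \cite{T} in three dimensions with infinite depth. The closest result to ours is that of D\"ull \cite{D}. He treats $d=1$ and $h=1$ with surface tension, provided that additional resonances are absent or satisfy a stability condition; in return he needs no spatial weights, and his estimates are uniform for small $\sigma$. The stability condition goes back to Schneider \cite{S}. Without it, Schneider, Sunny and Zimmermann \cite{SSZ} showed that the approximation fails for periodic envelopes. We know of no earlier error estimate on this time scale for the three-dimensional problem with surface tension. Long time results for small data, such as \cite{DIPP,FMM}, do not apply, since for $d=2$ a packet has energy of order one.

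Several tools are borrowed. The weight $\vartheta$ and the second normal form in Section \ref{sE} come from \cite{SW,CW}, and normal form corrections of energies from \cite{HITW,CW}. Time derivatives and the Hessian of the Hamiltonian were used for capillary waves in \cite{RT}. That resonant waves may escape from a localized pump is familiar in physics \cite{KRB}, and its relevance to the NLS approximation was suggested by Schneider and his coauthors \cite{S,SSZ}. Our spatial weights are of the kind used for local smoothing in \cite{Doi}. Local smoothing was applied to Davey--Stewartson and Zakharov systems in \cite{LP,KPV}.

Section 2 rewrites the equations and constructs $u_a$. Section 3 introduces the energy and Section 4 differentiates it. Section 5 treats the resonant frequencies region by region, and Section 6 closes the estimates. The Appendix proves the auxiliary results.

\textbf{Notation.} We write $u=\int\widehat u(\xi)e^{ix\cdot\xi}d\xi$, $D=-i\nabla$, $u^+=u$, $u^-=\bar u$ and $\jb{u,v}=\re\int u\cdot\bar v$. The norms of $L^2$ and $H^r$ are $\|\cdot\|$ and $\|\cdot\|_r$, and $|u|_r=\int\jb\xi^r|\widehat u|\,d\xi$. The variable dual to $X$ is $K$, and $S^r$ is the usual class of symbols $p(K)$ of order $r$. We fix a smooth radial $0\le\chi\le1$ that equals $1$ for $|\xi|\le\frac12$ and $0$ for $|\xi|\ge1$. Constants implied by $\lesssim$ do not depend on $\e$, which is always small.

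\section{The Equations and the Residual}

We consider multilinear operators of the form
\begin{equation}\label{ML}
\widehat{Q(u_1,\dots,u_l)}(\xi)=\sum_{\iota\in\{\pm\}^l}\int_{\xi_1+\dots+\xi_l=\xi}m_\iota(\xi_1,\dots,\xi_l)\prod_j\widehat{u_j^{\iota_j}}(\xi_j).
\end{equation}
For $r\ge0$, Young's inequality gives
\begin{equation}\label{Young}
\|Q(u_1,\dots,u_l)\|_r\le C_r^l\sup|m_\iota|\ \|u_1\|_r\prod_{j\ge2}|u_j|_r .
\end{equation}
If $r>d/2$, any factor $|u_j|_r$ may be replaced by $\|u_j\|_r$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{kernel}
For $|u|_0$ small, (\ref{WW}) takes the form
\begin{equation}\label{U}
\partial_tu=-i\omega(D)\big(u+N(u)\big),\qquad N(u)=\sum_{l\ge2}N_l(u,\dots,u).
\end{equation}
The kernels of $N_l$ are bounded by $C^l$, and $\jb{N_l(u_1,\dots,u_l),u_{l+1}}$ is symmetric in all its arguments.
\end{lemma}

\begin{lemma}\label{disp}
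(i) If $\xi\in\Gamma$, then $|\nabla\omega(\xi)|<c$ and $\omega(\xi+k)>\omega(\xi)+\omega_0$.

(ii) In case (H), $\omega''(k)$ is positive definite and $\omega(jk)>j\omega_0$ for all $j\ge2$.

(iii) Each of the five conditions in (\ref{NR}) fails for at most one $k_0$.
\end{lemma}

The operators $N_2$ and $N_3$ are the gradients of the cubic and quartic parts of $H$. With $G_0=g(D)^2$, these are \cite{CS}
\[
H_3=\tfrac12\int\eta\big(|\nabla\psi|^2-(G_0\psi)^2\big),\qquad
H_4=\tfrac12\int \eta G_0\psi\; G_0(\eta G_0\psi)+\eta^2\Delta\psi\,G_0\psi-\tfrac\sigma4|\nabla\eta|^4 .
\]
Where no argument has frequency zero, the kernels of $H_3$ are smooth and those of $H_4$ are locally Lipschitz. Suppose next that two frequencies in $H_3$ are near $k$ and $-k$, so that the third one, $\xi$, is small. If $h=\infty$, the formula shows that
\begin{equation}\label{deep}
\text{the kernels of $H_3$ are } O(\omega(\xi)).
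\end{equation}
If $h=1$, we describe the low frequency argument $n$ by
\[
w[n]=(w_0,w')=(\re n,\ \nabla|D|^{-1}\im n).
\]
This is an isometry onto the real fields for which $w'$ is a gradient. We call such fields admissible. We have $w[i\omega(D)n]=i\Sigma(D)w[n]$, where
\[
\Sigma(\xi)=\frac{\omega(\xi)}{|\xi|}\Sigma_0(\xi),\qquad \Sigma_0(\xi)=\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix}.
\]
The symbol $\Sigma$ is smooth at $0$. So are the kernels of $H_3$ in terms of $w$, because $\eta$, $\nabla\psi$ and $G_0\psi$ are smooth multipliers applied to $w$. At $\xi=0$, the non-oscillating part of $H_3(Be^{i\theta}+n)$ that is linear in $n$ equals $\int|B|^2\mu\cdot w$, with
\[
\mu=(\mu_1,\mu_2e_1),\qquad \mu_1=\frac{k_0^2-g(k)^4}{4g(k)^2},\quad \mu_2=\frac{k_0}{2\omega_0}.
\]
For $h=\infty$ we put $\mu=0$.

Define the multiplier $\vartheta$ by
\[
\vartheta(\xi)=\begin{cases}1,& h=\infty,\\ \min(1,\e+|\xi|),& h=1,\text{ case (E)},\\ \min(1,\e+|\xi|)^{1/2},&\text{case (H)}.\end{cases}
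\]
Then $\vartheta\ge\e$ and $\omega/\vartheta\lesssim\jb\xi^{3/2}$. We also set
\[
\DD=\partial_t+i\omega(D),\qquad Z=\partial_t+\frac{\omega_0}{k_0}\partial_{x_1},\qquad a=(\chi_\e A)e^{i\theta},\quad \chi_\e=\chi(\e^{1/2}D_X).
\]
The vector field $Z$ is chosen so that $Z\theta=0$.

\begin{proposition}\label{app}
Let $\beta=3$ in case (E), and let $\beta\geq3$ be any integer in case (H). There is $u_a\in C^\infty([0,T_0/\e^2],L^2)$, with Fourier support in a fixed ball, such that $\Res=\DD u_a+i\omega(D) N(u_a)$ and $u_a$ satisfy
\[
|u_a-\e a|_5+\sum_{j=1}^3|Z^ju_a|_5\lesssim\e^2\ell,\qquad
\|\vartheta^{-1}\Res\|+\sum_{j=0}^3\|Z^j\Res\|_3\lesssim\e^{\beta+2}.
\]
The constants do not depend on $\beta$ once $\e<\e_0(\beta)$.
\end{proposition}

The proof uses two linear results from the Appendix. To state them, let
\[
\Omega_j(K)=\omega(jk+\e K)-j\omega_0-\e cK_1,\quad \Omega=\e^{-2}\Omega_1,\quad \lambda=\e^{-1}\Omega_0,\quad \Lambda=\e^{-1}\Sigma(\e K)-cK_1 .
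\]

\begin{lemma}\label{ODE}
For $\tau\in\R$, the operator $\partial_T+i\tau$ has a linear right inverse $I_\tau$ on $C^\infty[0,T_0]$ such that $\|I_\tau f\|_{H^m}\le C_m\jb\tau^{-1}\|f\|_{H^{m+1}}$ for all integers $m\geq 0$.
\end{lemma}

\begin{proposition}\label{hyp}
In case (H), fix $m\ge0$ and let the vectors $p_0,p_1$ lie in a bounded subset of $S^0$. Suppose that
\begin{equation}\label{model}
\begin{aligned}
\e\partial_Tw+i\Lambda(D)w&=i\e^{-1}\Sigma(\e D)\re\big(p_1(D)(\bar AB)\big)+f_0,\\
\partial_TB+i\Omega(D)B&=p_0(D)\cdot(Aw)+f_1,
\end{aligned}
\end{equation}
where $w,f_0$ are admissible and $p_j,\widehat f_j,\widehat w,\widehat B$ are supported in $|\e K|\le\delta$. There are $\delta_1,C>0$ such that, if $\e\le\delta\le\delta_1$ and $T\le T_0$,
\[
\|B(T)\|_m+\e^{\frac12}\|w(T)\|_{m-\frac12}\le C\Big(\|B(0)\|_m+\e^{\frac12}\|w(0)\|_{m-\frac12}+\int_0^T\|f_1\|_m+\e^{-\frac12}\|f_0\|_{m-\frac12}\Big).
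\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{app}]
In this proof, $f=O(\gamma)$ means that each derivative of $f$ in $(X,T)$ is $\lesssim\gamma$ in $L^\infty_TL^2_X$. In case (H) we use $\e\partial_T$ in place of $\partial_T$ in this definition. If $f=O(1)$, then $f-\chi_\e f$ is smaller than any power of $\e$.

\emph{Step 1: Reduction to two profiles.} We seek $u_a=\sum_{|j|\le J}u_j(X,T)e^{ij\theta}$ with $u_1=\e B$ and $u_0=\e^2n$. Take $J=5$ in case (E) and $J=\beta+3$ in case (H). Let $N^{(j)}$ be the coefficient of $e^{ij\theta}$ in $\sum_{l\le J}N_l(u_a,\dots,u_a)$. It is a sum of operators (\ref{ML}) in the profiles, with uniformly bounded kernels. We solve
\begin{equation}\label{prof}
(\e^2\partial_T+i\Omega_j(D))u_j+i\omega(jk+\e D)N^{(j)}=0,\qquad |j|\le J,
\end{equation}
up to an arbitrarily high power of $\e$. For $j\ne0,1$ we have $\Omega_j(0)\neq0$, by (\ref{NR}) and Lemma \ref{disp}. For these $j$ we iterate
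\[
u_j=-\chi_\e\frac{\omega(jk+\e D)}{\Omega_j(D)}\sum_{l=0}^{l_0}\Big(\frac{i\e^2\partial_T}{\Omega_j(D)}\Big)^lN^{(j)},
\]
starting from zero, with $l_0$ large. Give $B$ weight $1$ and $n$ weight $2$. Each iteration raises the weight of the error, so we obtain the $u_j$ as polynomials in $(B,n)$. A monomial of weight $p$ carries $\e^p$. If it belongs to the harmonic $j$, then $p\equiv j \pmod 2$ and it has at least $|j|$ factors $B^\pm$. The two remaining equations are
\begin{align*}
\PP_1&:=\partial_TB+i\Omega(D)B+i\omega(k+\e D)F_1=0,&F_1&=\e^{-3}N^{(1)},\\
\PP_0&:=\e\partial_Tn+i\lambda(D)n+i\e^{-1}\omega(\e D)F_0=0,&F_0&=\e^{-2}N^{(0)}.
\end{align*}
The leading terms of $F_1$ and $F_0$ have weights $3$ and $2$. All their other terms carry a factor $\e^2$.

\emph{Step 2: The limit equations.} Replacing the leading kernels and the multipliers by their limits as $\e\to0$ gives errors with a factor $\e$ and finitely many more derivatives. The exception is the mean flow for $h=\infty$. There (\ref{deep}) gives a factor $\e^{1/2}$ both in $F_0$ and in the leading dependence of $F_1$ on $n$.

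In the limit, let $\alpha_\pm(B^\pm)^2$ be the harmonics $\pm2$ of $N_2$, and $\alpha_0|B|^2B$ the first harmonic of $N_3$, all arguments being $Be^{i\theta}$. The number $\alpha_0$ is real, because the last term is the gradient of a multiple of $\int|B|^4$. The symmetry of $N_2$ gives
\[
F_1\to\nu_0|B|^2B+2(\mu\cdot w)B,\qquad \nu_0=\alpha_0-\sum_\pm\frac{2|\alpha_\pm|^2\omega(2k)}{\omega(2k)\mp2\omega_0},
\]
where $w=w[n]$. For $h=1$, put $D_\e=\e\partial_T-c\partial_1$. The equation $w[\PP_0]=0$ is to leading order
\begin{equation}\label{long}
(D_\e+i\Sigma_0(D))w=-i\Sigma_0(D)q,
\end{equation}
with $q=\mu|B|^2$. Since $\Sigma_0^3=|K|^2\Sigma_0$, this is solved by
\begin{equation}\label{pot}
w=-(D_\e-i\Sigma_0(D))\,i\Sigma_0(D)\Phi,\qquad (D_\e^2-\Delta)\Phi=q .
\end{equation}
At $\e=0$ and $B=A$ we have $\Phi=\mu\varphi$, so that $\mu\cdot w=(\mu_2+c\mu_1)^2\partial_1^2\varphi-\mu_1^2|A|^2$. The limit system is therefore (\ref{DS}), with
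\begin{equation}\label{nu}
\nu_1=\omega_0(\nu_0-2\mu_1^2),\qquad \nu_2=2\omega_0(\mu_2+c\mu_1)^2 .
\end{equation}

\emph{Step 3: Case (E).} On the support of $\chi_\e$ we have $|\Omega_0|\gtrsim\omega(\e K)\gtrsim\e|K|$. Let $I$ act as $I_{\lambda(K)/\e}$ at the frequency $K$. It gains the factor $\jb{K/\e}^{-1}$. We solve $\PP_0=0$ to any order by iterating
\[
n=-\chi_\e\frac{\omega(\e D)}{\Omega_0(D)}\big(F_0-I\partial_TF_0\big),
\]
which makes $n$ a polynomial in $B$. The leading term of $F_0$ is bilinear in $B$. By Cauchy--Schwarz, its Fourier transform and the time derivatives of that transform are bounded pointwise by $C_m\jb K^{-m}$ when $B=O(1)$. As $\|\jb{K/\e}^{-1}\jb K^{-2}\|_{L^2}\lesssim\e^{1/2}$, we get $I\partial_TF_0=O(\e^{1/2})$.

Thus $\PP_1(B)=\PP(B)+\e^{1/2}\widetilde\PP(B)$, where $\PP(B)=0$ is (\ref{DS}), and $\widetilde\PP$ is a finite sum of multilinear maps that preserve the class $O(1)$. Moreover $\PP_1(A)=O(\e)$. For $h=\infty$ this follows from Step 2. For $h=1$ we use that $\partial_T|A|^2$ is a divergence and that $|K|\jb{K/\e}^{-1}\le\e$.

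The linearization $\PP'(A)$ is a Schr\"odinger operator with constant coefficients, plus terms that are bounded on $H^m$ for $m\ge2$. Solving it with zero data preserves the class $O(1)$. Each step of the iteration $B\mapsto B-\PP'(A)^{-1}\PP_1(B)$, started at $A$, therefore improves $\PP_1$ by a factor $\e^{1/2}$. We obtain $B=A+O(\e)$ and $n=O(1)$.

\emph{Step 4: Case (H).} The kernels are smooth in terms of $w$. So for $B=A$ the quadratic source is $\mu|A|^2+\e q_1+O(\e^2)$, with $q_1$ bilinear in $A$ and $\nabla A$. Extend $q=\mu|A|^2+\e q_1$ to $C_c^\infty(\R,\mathcal S)$. Let $w^\e=w[n^\e]$ be given by (\ref{pot}) with the retarded potential
\[
\Phi(X,T)=\frac1{2\pi}\iint_{\tau>|X'+c\tau e_1|}\frac{q(X-X',T-\e\tau)}{\sqrt{\tau^2-|X'+c\tau e_1|^2}}\,d\tau\,dX' .
\]
Only points $X'$ in the cone of (\ref{wake}) contribute. There the radicand is $(c^2-1)(\tau_+-\tau)(\tau-\tau_-)$ with $0<\tau_\pm\lesssim|X'|$, so the kernel has $\tau$-integral $1/(2\sqrt{c^2-1})$. Hence $\Phi=\mu\varphi$ at $\e=0$. Also $|w^\e|\lesssim1$ and $|w^\e-w^0|\lesssim\e\jb X$, and the same holds for all derivatives.

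Duhamel's formula for (\ref{long}), with and without an integration by parts in time, gives
\[
|\widehat{n^\e}(K)|\le C_m\jb K^{-m}\big(\e+\big||K|-cK_1\big|\big)^{-1}.
\]
The slope of $|K|-cK_1$ in $K_1$ is at most $1-c<0$. Therefore $n^\e=O(\e^{-1/2})$ and $|n^\e|_r\lesssim\ell$, again with all derivatives.

If $B=O(1)$ and $n=O(\e^{-1/2})$, a monomial of weight $p$, with its factor $\e^p$, is $O(\e^{3p/4})$. So Step 1 remains valid. The terms of higher weight in $F_1$ and $F_0$ are then $O(\e)$. Those in $F_0$ are even $O(\e^{3/2})$, except for $\e^2N_2(n,n)$. At $n=n^\e$ we estimate this term, and the kernel error in $F_1$, by (\ref{Young}) with $|n^\e|_r\lesssim\ell$. Since $A(w^\e-w^0)=O(\e)$, the pair $(A,n^\e)$ satisfies
\begin{equation}\label{gam}
\PP_1=O(\gamma),\qquad \PP_0=O(\e^{1/2}\gamma)
\end{equation}
with $\gamma=\e\ell$.

Suppose that (\ref{gam}) holds with $\gamma\le\e\ell$ for some $B=A+O(\e\ell)$ and $n=n^\e+O(\e^{1/2}\ell)$. Let $(\dot w,\dot B)$ solve (\ref{model}) with zero data, $\delta=\e^{1/2}$, $p_1=-2\mu\chi_\e$, $p_0=-2i\omega_0\mu\chi_\e$, and
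\[
f_0=-\chi_\e w[\PP_0],\qquad f_1=-\chi_\e\Big(\PP_1+i\omega_0\big(2\mu\cdot w^\e+2\nu_0|A|^2\big)\dot B+i\omega_0\nu_0A^2\overline{\dot B}\Big).
\]
This is a linear ordinary differential equation on band-limited functions. The coefficients of $\dot B$ in $f_1$ are bounded with all derivatives. Proposition \ref{hyp} and Gronwall's inequality give $\dot B=O(\gamma)$ and $\dot w=O(\e^{-1/2}\gamma)$, where the bounds for $\e\partial_T$ are read off from the equations.

Add this correction to $(w,B)$. The new residual consists of kernel errors, changes in the terms of higher weight, and products of the correction with itself, with $B-A$ or with $n-n^\e$. In $\PP_1$ these are $O(\e^{1/2}\gamma)$, $O(\e\gamma)$ and $O(\e^{1/2}\ell\gamma)$. In $\PP_0$ they are $O(\e\gamma)$, $O(\e\gamma)$ and $O(\e\ell\gamma)$. So (\ref{gam}) now holds with $\e^{1/2}\ell\gamma$ in place of $\gamma$, and we repeat the step as often as needed.

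\emph{Step 5: Conclusion.} Apply $\chi_\e$ to all profiles. On profiles, $Z$ acts as $\e(\omega_0/k_0-c)\partial_1+\e^2\partial_T$, and the bounds on $u_a$ follow. Apart from the errors in (\ref{prof}), $\Res$ is $i\omega(D)$ applied to terms of degree above $J$ or with harmonic $|j|>J$. By (\ref{Young}) these are $\lesssim\e^{J+1-d/2}\le\e^J$ in $H^5$, as are their $Z$-derivatives. This proves the bound on $\Res$. In case (H), raising $J$, $l_0$ and the number of iterations only adds terms that are smaller than the stated bounds by a power of $\e$. This gives the last assertion.
\end{proof}

\section{The Energy}

In Sections 3 to 5 we replace $N$ by $P_\Xi N(P_\Xi\,\cdot)$, where $P_\Xi$ projects onto $|\xi|\le\Xi$ and $\Xi$ is large. Then (\ref{U}) is an ordinary differential equation on $P_\Xi L^2$. The bounds and the symmetry in Lemma \ref{kernel} persist, and $\Res$ becomes $P_\Xi\Res$. No constant will depend on $\Xi$, and we omit $P_\Xi$ from the notation.

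Write $u=u_a+R$ and
\[
Y=\|\vartheta^{-1}R\|_{9/2}+\e^\beta .
\]
We work on a time interval on which $Y\le\e^2$. Let $MR=2N_2(a,R)$. By (\ref{Young}) and Proposition \ref{app},
\begin{equation}\label{R}
\DD R=-i\e\omega(D)MR+f,\qquad \|\vartheta^{-1}f\|\lesssim\e^2\ell Y,\qquad \|\vartheta^{-1}\DD R\|\lesssim\e Y .
\end{equation}
Fix a small $\delta>0$, independent of $\e$, and put
\[
\chi_0(\xi)=\chi(\xi/\delta),\quad\chi_1(\xi)=\chi_0(\xi-k),\quad\varpi=1-\chi_0-\chi_1,\qquad R_L=\chi_0(D)R,\quad R_P=\chi_1(D)R.
\]
Thus $R_L$ is the long wave part of the error and $R_P$ is the part near the packet. With the bounded multiplier $L=1-\omega_0\xi_1/(k_0\omega(\xi))$, define
\[
E_0=\jb{(L+N'(u))Z^3R,\,Z^3R},\qquad E_1=\jb{\varpi\omega^{-1}R,R}.
\]
The operator $L+N'(u)$ is the Hessian of the Hamiltonian in the frame of the crests. The functional $E_1$ is the wave action away from $0$ and $k$.

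\begin{lemma}\label{coer}
We have $\|Z^jR\|_{9/2-3j/2}\lesssim Y$ for $0\le j\le3$. Moreover $|E_0|+E_1\lesssim Y^2$, and
\[
C^{-1}Y^2\le E_0+C\big(E_1+\|R_P\|^2+\|\vartheta^{-1}R_L\|^2+\e^{2\beta}\big).
\]
\end{lemma}

\begin{proof}
The equation for $R$ gives
\begin{equation}\label{ZR}
Z^{j+1}R=-i\omega\big(LZ^jR+Z^j(N(u)-N(u_a))\big)-Z^j\Res .
\end{equation}
Suppose the first claim holds up to some $j\le2$. Since $9/2-3j/2>d/2$, (\ref{Young}) gives $\|Z^j(N(u)-N(u_a))\|_{9/2-3j/2}\lesssim\e Y$. This proves the claim for $j+1$. It also shows that $\|Z^3R-(-i\omega L)^3R\|\lesssim\e Y$, whence $E_0=\jb{\omega^6L^7R,R}+O(\e Y^2)$. For large $|\xi|$, the symbol $\omega^6L^7$ is comparable to $|\xi|^9$. Bounded frequencies are controlled by the other terms, because $\varpi+\chi_0+\chi_1=1$.
\end{proof}

\section{Evolution of the Energy}

We begin with $E_0$. For $j=3$, equation (\ref{ZR}) reads
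\[
Z(Z^3R)=-i\omega\big((L+N'(u))Z^3R+F\big)-Z^3\Res .
\]
Each term of $F$ is multilinear in $Z$-derivatives of $u_a$ and $R$. It has three $Z$'s in total, at least one factor $Z^jR$, and no factor $Z^3R$. Estimate a factor $Z^jR$ with the largest $j$ in $H^{3/2}$. Any other such factor has $j\le1$, so $|Z^jR|_{3/2}\lesssim\|Z^jR\|_3\lesssim\e^2$. At least one of the remaining factors carries a $Z$, and is therefore $\lesssim\e^2\ell$ in $|\cdot|_{3/2}$. Hence $\|F\|_{3/2}\lesssim\e^2\ell Y$.

The operator $L+N'(u)$ is symmetric and $i\omega$ is antisymmetric, so the terms of highest order cancel. By translation invariance,
\begin{equation}\label{E0}
\partial_tE_0=\jb{N''(u)[Zu,Z^3R],Z^3R}-2\jb{(L+N'(u))Z^3R,\,i\omega F+Z^3\Res}\lesssim\e^2\ell Y^2 .
\end{equation}
Resonances played no role here. From now on we may lose derivatives, since only $L^2$ norms remain to be estimated.

We use two devices. The frequency $\zeta$ of $a$ satisfies
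\begin{equation}\label{a}
|\zeta-k|\le\e^{1/2},\qquad\int(1+|\zeta-k|/\e)\,|\widehat a(\zeta)|\,d\zeta\lesssim1,\qquad\text{and}\quad|\DD a|_0\lesssim\e^2 .
\end{equation}
So a Lipschitz kernel can be \emph{frozen} at $\zeta=k$, at the cost of an operator of norm $O(\e)$.

Next, let $Q(a,R)$ be a single term of (\ref{ML}), with kernel $m$ and phase $\phi=\omega(\xi)-\sum\iota_j\omega(\xi_j)$. If $Q^\natural$ has kernel $m/(i\phi)$, then
\begin{equation}\label{NF}
\DD Q^\natural(a,R)=Q(a,R)+Q^\natural(\DD a,R)+Q^\natural(a,\DD R),
\end{equation}
and likewise with two factors $a$. We call $Q$ \emph{removable} if $m/\phi$ is bounded after multiplication by $\vartheta$ at the frequency of $R$. In that case (\ref{R}) and (\ref{a}) give, in $L^2$,
\begin{equation}\label{rem}
\e Q^\natural=O(\e Y),\qquad \e Q=\DD(\e Q^\natural)+O(\e^2Y),\qquad \e\jb{Q,R}=\partial_t\,\e\jb{Q^\natural,R}+O(\e^2Y^2).
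\end{equation}
Write $M=\sum M_{\iota\iota'}$, where $M_{\iota\iota'}$ acts on $(a^\iota,R^{\iota'})$. At $\zeta=k$ its phase is
\[
\phi_{\iota\iota'}(\xi)=\omega(\xi)-\iota\omega_0-\iota'\omega(\xi-\iota k).
\]

We turn to $E_1$. By (\ref{R}), $\partial_tE_1=2\e\jb{-i\varpi MR,R}+O(\e^2\ell Y^2)$. The complex linear part $M_c=M_{++}+M_{-+}$ of the symmetric operator $M$ is self-adjoint. It therefore contributes $\e\jb{-i[\varpi,M_c]R,R}$. After freezing $\varpi$, the commutator between the frequencies $\xi$ and $\xi+k$ carries the factor
\[
\varpi(\xi+k)-\varpi(\xi)=\chi_0(\xi-k)-\chi_0(\xi+k).
\]
On its support, $|\phi|$ is close to $|\omega(2k)-2\omega_0|$ or to $2\omega_0$, so this term is removable. This disposes of all resonances $\omega(\xi+k)=\omega(\xi)+\omega_0$ in $E_1$. The term $M_{--}$ is removable because $\phi_{--}\ge\omega_0$.

On the support of $\varpi$, the phase $\phi_{+-}$ vanishes only on the compact set $\Gamma'=\Gamma\cap\operatorname{supp}\varpi$, and it tends to infinity with $|\xi|$. Choose a real cutoff $\chi_\Gamma(\xi)=\chi_\Gamma(k-\xi)$ that equals $1$ near $\Gamma'$. We take its support so close to $\Gamma'$ that it avoids $0$ and $k$, and that $\omega<\omega_0$ and both inequalities of Lemma \ref{disp}(i) hold on it. Put $S=\chi_\Gamma(D)R$. The term $\varpi(1-\chi_\Gamma^2)M_{+-}$ is removable. In $\varpi\chi_\Gamma^2M_{+-}$ we freeze the kernel and use the symmetry of $\chi_\Gamma$. Altogether, there are $\widetilde E_1=E_1+O(\e Y^2)$ and $m_1\in C_c^\infty$ with
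\begin{equation}\label{E1}
\partial_t\widetilde E_1=\e\jb{m_1(D)(a\bar S),S}+O(\e^2\ell Y^2).
\end{equation}

\section{The Resonant Regions}

\subsection{The region near $\Gamma$}

On the support of $\chi_\Gamma$ we have $\phi_{++}<0$, $\phi_{--}>0$ and, by Lemma \ref{disp}(i), $\phi_{-+}<0$. These three terms in the equation for $S$ are removable, and we freeze the fourth. We obtain $m_2\in C_c^\infty$ and $\widetilde S=S+O(\e Y)$, with Fourier support in $\operatorname{supp}\chi_\Gamma$, such that
\[
\DD\widetilde S=\e\,m_2(D)\big(a\overline{\widetilde S}\big)+O(\e^2\ell Y).
\]
For a large $\kappa$ let
\[
W=e^{\kappa(\pi/2+\arctan X_1)},\qquad b=W^{1/2}\jb{X_1}^{-1},\qquad E_2=\int W|\widetilde S|^2dx .
\]
Then $W'=\kappa b^2$. In the frame of the packet the dispersion relation is $\omega-c\xi_1$. By Lemma \ref{disp}(i), its $\xi_1$-derivative is less than some $-c_0<0$ on $\operatorname{supp}\chi_\Gamma$. Lemma \ref{transport} of the Appendix gives
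\[
\partial_tE_2\le-c_0\kappa\e\|b\widetilde S\|^2+2\e\jb{W\widetilde S,m_2(D)(a\overline{\widetilde S})}+C_\kappa\e^2\ell Y^2 .
\]
We have $|a|\le W|a|\le Cb^2$ with $C$ independent of $\kappa$. The commutators of $m_j(D)$ with $W$ and $b$ are $O(\e)$. Hence the middle term above and the first term on the right of (\ref{E1}) add up to at most $C_*\e\|b\widetilde S\|^2+C_\kappa\e^2Y^2$, with $C_*$ independent of $\kappa$. We fix $\kappa>C_*/c_0$. Then $\partial_t(\widetilde E_1+E_2)\lesssim\e^2\ell Y^2$, and so
\begin{equation}\label{action}
E_1(t)\lesssim Y(0)^2+\e Y(t)^2+\e^2\ell\int_0^tY^2 .
\end{equation}

In the next two subsections we prove
\begin{equation}\label{triv}
\|R_P(t)\|+\|\vartheta^{-1}R_L(t)\|\lesssim Y(0)+\e Y(t)+E_1(t)^{1/2}+\e^2\ell\int_0^tY .
\end{equation}

\subsection{The regions near $0$ and $k$ in case (E)}\label{sE}

In this case, if $\delta$ is small,
\begin{equation}\label{iso}
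|\omega(\zeta+\xi)-\omega(\zeta)\pm\omega(\xi)|\gtrsim\omega(\xi)\qquad\text{for }|\xi|\le2\delta,\ |\zeta-k|\le\e^{1/2}.
\end{equation}

Consider first $R_P$. The terms $\chi_1M_{-\pm}$ have phases near $2\omega_0\mp\omega(2k)$ and are removable. In $\chi_1M_{+\pm}$ the frequency $\xi'$ of $R$ is small. The kernel times $\vartheta(\xi')$ is $\lesssim\e+\omega(\xi')$, by the definition of $\vartheta$ or by (\ref{deep}). The part with $\omega(\xi')\le\e$ contributes $O(\e^2Y)$, and the rest is removable by (\ref{iso}). Thus $\|\DD\widetilde R_P\|\lesssim\e^2Y$ for some $\widetilde R_P=R_P+O(\e Y)$. This proves (\ref{triv}) for $R_P$.

In the equation for $R_L$ all kernels carry the factor $\omega(\xi)$, and by (\ref{iso}) all phases satisfy $|\phi|\gtrsim\omega(\xi)$. Using (\ref{NF}) and $\vartheta\ge\e$, we find an operator $Q_1$ with bounded kernel such that
\[
\DD\big(R_L+\e Q_1(a,R)\big)=\e^2Q_1(a,-i\omega MR)+f',\qquad\|\vartheta^{-1}f'\|\lesssim\e^2Y .
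\]
The trilinear term has a bounded kernel, since $\omega$ is evaluated near $\pm k$. In its parts that contain both $a$ and $\bar a$, the frequency $\xi'$ of $R^\pm$ satisfies $|\xi-\xi'|\le|\zeta_1-k|+|\zeta_2-k|$. Since $\vartheta(\xi')/\vartheta(\xi)\le1+|\xi-\xi'|/\e$, (\ref{a}) allows us to include these parts in $f'$. The other parts have phases near $\pm2\omega_0\pm\omega(2k)\ne0$, and we apply (\ref{NF}) once more. This gives
\[
\widetilde R_L=R_L+\e Q_1(a,R)+\e^2Q_2(a,a,R),\qquad\|\vartheta^{-1}\DD\widetilde R_L\|\lesssim\e^2Y .
\]
The operators $Q_1$ and $Q_2$ involve $R$ only near $\pm k$ and $\pm2k$. Therefore $\|\vartheta^{-1}(\widetilde R_L-R_L)\|\lesssim E_1^{1/2}+\|R_P\|$, and (\ref{triv}) follows.

\subsection{The regions near $0$ and $k$ in case (H)}

Now (\ref{iso}) fails, and we reduce the problem to Proposition \ref{hyp}. The terms $\chi_1M_{-\pm}$, $\chi_0M_{++}$ and $\chi_0M_{--}$ have phases bounded away from zero. Removing them changes $R_P$ and $R_L$ by $O(\e Y)$, into $\widetilde R_P$ and $\widetilde R_L$. Every new term in $\widetilde R_L$ and its equation keeps the factor $\omega(\xi)$, so the bounds (\ref{rem}) hold there with the weight $\vartheta^{-1}$.

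The other terms couple the neighbourhoods of $0$ and $k$, and their kernels are smooth in terms of $w$. We freeze them, leaving the outer factor $\Sigma(D)$ untouched. Freezing also moves the cutoffs $\chi_0$ and $\chi_1$ onto $R$. We then replace $R_P,R_L$ by $\widetilde R_P,\widetilde R_L$ in these terms. All the errors obey the bound for $f$ in (\ref{R}). Put
\[
\widetilde R_P=B(X,T)e^{i\theta},\qquad w[\widetilde R_L]=\e\,w(X,T).
\]
Then $(w,B)$ solves (\ref{model}), with Fourier supports in $|\e K|\le2\delta$. The symbols $p_j$ are fixed smooth functions of $\e K$ times $\chi(\e K/2\delta)$. They are bounded in $S^0$ uniformly in $\e\le\delta$, so we may assume that $2\delta\le\delta_1$.

Since $\vartheta(\e K)\approx\e^{1/2}\jb K^{1/2}$ on these supports and $dX=\e^2dx$, we have
\[
\|B\|+\e^{1/2}\|w\|_{-1/2}\approx\e\big(\|\widetilde R_P\|+\|\vartheta^{-1}\widetilde R_L\|\big),\qquad\|f_1\|+\e^{-1/2}\|f_0\|_{-1/2}\lesssim\e\ell Y .
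\]
Proposition \ref{hyp} with $m=0$ now gives (\ref{triv}).

\section{Error Estimates}

We complete the proof of Theorem \ref{main}. Solve the truncated equation with data $P_\Xi u(0)$, so that $Y(0)\le2\e^\beta$. Let $Y_*(t)=\sup_{[0,t]}Y$. Inserting (\ref{E0}), (\ref{action}) and (\ref{triv}) into Lemma \ref{coer}, we get
\[
Y_*^2\lesssim Y(0)^2+\e Y_*^2+Y_*\,\e^2\ell\int_0^tY_*+\Big(\e^2\ell\int_0^tY_*\Big)^2 .
\]
Hence $Y_*\lesssim Y(0)+\e^2\ell\int_0^tY_*$. Gronwall's inequality gives
\[
Y(t)\le C\e^\beta e^{C\ell T_0}\qquad\text{for }t\le T_0/\e^2,
\]
as long as $Y\le\e^2$. The constant $C$ does not depend on $\beta$, and in case (H) we choose $\beta\ge3+CT_0$. In both cases $Y\lesssim\e^3$. So the condition $Y\le\e^2$ persists, and the truncated solutions $u_\Xi$ exist on $[0,T_0/\e^2]$.

Now fix $\e$. Each $u_\Xi$ solves (\ref{U}) with an error $O(\Xi^{-3})$ in $L^2$. The difference $v=u_\Xi-u_{\Xi'}$, with $\Xi'\ge\Xi$, satisfies
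\[
\partial_tv=-i\omega(1+\widetilde N)v+O(\Xi^{-3}),\qquad\widetilde N=\int_0^1N'(u_{\Xi'}+\tau v)\,d\tau .
\]
The operator $\widetilde N$ is symmetric and small on $L^2$, and $\partial_t\widetilde N$ is bounded uniformly in $\Xi,\Xi'$. Therefore
\[
\partial_t\jb{(1+\widetilde N)v,v}\le C(\|v\|^2+\Xi^{-6}).
\]
It follows that $u_\Xi$ converges in $C^0L^2$, and by interpolation in $C^0H^4$, to a solution with $\|u-u_a\|_{9/2}\lesssim\e^3$. The same inequality, without the error term, gives uniqueness. Finally, Proposition \ref{app} yields $|u-\e Ae^{i\theta}|_0\lesssim\e^2\ell$. Together with $\eta=\rho(D)^{-1}\re u$ and (\ref{a}), this implies the uniform bounds. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
In terms of $u$, (\ref{WW}) is $\partial_tu=-i\omega(D)\nabla H(u)$, and the quadratic part of $H$ is $\frac12\|u\|^2$. It suffices to show that the part of degree $l$ has kernels bounded by $C^l$. Because $\sigma>0$, both $\eta$ and $\nabla\eta$ are bounded multipliers applied to $\re u$. This settles the capillary energy.

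For the kinetic energy, flatten the domain by $y=z+(1+z/h)\eta$, $-h<z<0$, where $1/h=0$ in deep water. Then $\int\psi G(\eta)\psi$ is the minimum of $\jb{(1+V)\nabla_{x,z}f,\nabla_{x,z}f}$ over functions with $f|_{z=0}=\psi$, where
\[
V=\begin{pmatrix}\eta/h&-v\\-v^T&\dfrac{|v|^2-\eta/h}{1+\eta/h}\end{pmatrix},\qquad v=(1+z/h)\nabla\eta .
\]
Let $U$ be the gradient of the minimizer for $\eta=0$. Let $\Pi$ be the orthogonal projection onto the closure of the gradients of functions that vanish at $z=0$. Then $\Pi U=0$, and the minimizing gradient is $(1+\Pi V)^{-1}U$. Hence
\[
\int\psi G(\eta)\psi=\|U\|^2+\sum_{j\ge0}\jb{V(-\Pi V)^jU,U}.
\]
After a Fourier transform in $x$, $U$ is $\widehat{\im u}(\xi)$ times a unit vector in $L^2(-h,0)^{d+1}$. Since $\Pi$ commutes with horizontal translations, it becomes a family of orthogonal projections on that space. The matrix $V$ is a convergent power series in $(\eta,\nabla\eta)$, uniformly in $z$, with no constant term. Expanding it gives the bound $C^l$.
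\end{proof}

\begin{proof}[Proof of Lemma \ref{disp}]
Regard $\omega$ as a function of $r=|\xi|$, and let a dot denote $r\partial_r$. Put $v=\omega/r$ and $p=\dot v/v$. Then
\[
2p=a_1-a_2,\qquad a_1=\frac{2\sigma r^2}{1+\sigma r^2},\qquad a_2=1-\frac{2r}{\sinh2r},
\]
with $a_2=1$ if $h=\infty$. We have $\dot a_1=a_1(2-a_1)$ and $\dot a_2<a_2(2-a_2)$. For $h=1$ and $z=2r$, the inequality is equivalent to the positivity of
\[
\sinh^2z+z\sinh z-z^2(1+\cosh z)=\sum_{j\ge3}\frac{2^{2j-1}-4j(j-1)}{(2j)!}z^{2j},
\]
and all these coefficients are positive. It follows that $\dot p>p(2-a_1-a_2)$. So $p$ can cross zero only upwards, and $p\to\frac12$ as $r\to\infty$. Thus there is $r_*\ge0$ such that $v$ decreases strictly on $(0,r_*)$ and increases strictly on $(r_*,\infty)$. For $r\le r_*$ we have $\omega'=v(1+p)\le v$. For $r\ge r_*$,
\[
r\omega''=v(p+p^2+\dot p)>vp(3+p-a_1-a_2)\ge0 .
\]
If $h=1$, then $\omega'\le v<1$ on $(0,r_*]$. So $c\ge1$ forces $k_0>r_*$. This proves (ii), and shows that $c=1$ for at most one $k_0$. The equation $v(jk_0)=v(k_0)$ requires $k_0<r_*<jk_0$, and on that range the difference of the two sides is strictly monotone. This proves (iii).

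Let $\xi\in\Gamma$. Since $\omega$ is increasing, $|\xi|$ and $|k-\xi|$ are less than $k_0$. If $k_0\le r_*$, we would have $\omega(\xi)+\omega(k-\xi)>v(k_0)(|\xi|+|k-\xi|)\ge\omega_0$. Hence $k_0>r_*$.

We claim that $\omega(r)>\omega_0+c(r-k_0)$ for $r\ne k_0$. For $r\ge r_*$ this is convexity. For $r<r_*$ it follows from the case $r=r_*$, because $\omega(r)\ge v(r_*)r$ and $v(r_*)=\omega'(r_*)<c$. The claim implies
\[
\omega(k\pm\xi)>\omega_0\pm c\xi_1 .
\]
The lower sign gives $\omega(\xi)<c\xi_1$. The upper sign then gives $\omega(k+\xi)>\omega_0+\omega(\xi)$. If $|\xi|\le r_*$, then $\omega'(|\xi|)\le v(|\xi|)<c$. If $r_*<|\xi|<k_0$, then $\omega'(|\xi|)<c$ by convexity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ODE}]
For $|\tau|\le1$, solve with zero data. Otherwise extend $f$ to $\R$ by a fixed extension operator that is bounded on every $H^m$. Split the extension into $f_1+f_2$, where $f_1$ has time frequencies below $|\tau|/2$. Invert on $f_1$ by the Fourier transform, and on $f_2$ by solving with zero data. The second solution is $\lesssim\|f_2\|_{L^2}$ in $L^2(0,T_0)$. Its derivatives are bounded by means of the equation and of $\|\partial_T^jf_2\|_{L^2}\lesssim|\tau|^{j-m-1}\|f\|_{H^{m+1}}$.
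\end{proof}

\begin{lemma}\label{transport}
Let $F$ be a smooth Hermitian matrix function near a compact set $\mathcal K$, with $\partial_1F<-c_0$ on $\mathcal K$. Let $W(X_1)$ be bounded, and let $W'=b^2$ with $b$ bounded and Lipschitz. If $\widehat v$ is supported where $\e K\in\mathcal K$, then
\[
\jb{i[F(\e D),W]v,v}\le-c_0\e\|bv\|^2+C\e^2\|v\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $F\in C_c^\infty$. Taylor's formula for $W$, inserted in the convolution kernel, gives $i[F(\e D),W]=\e b^2(\partial_1F)(\e D)+O(\e^2)$. Choose $F_1\le-c_0$ that equals $\partial_1F$ on $\mathcal K$, with $F_1+c_0\in C_c^\infty$. The same kernel argument gives $[F_1(\e D),b]=O(\e)$. So the left side equals $\e\jb{F_1(\e D)bv,bv}+O(\e^2\|v\|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
Let $\Psi^r$ be the class of pseudodifferential operators whose symbols satisfy
\[
|\partial_{T,X}^\alpha\partial_K^{\alpha'}P|\lesssim\jb X^{-l}\jb K^{r-|\alpha'|}\quad\text{for all }l,\alpha,\alpha'.
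\]
We use the standard calculus with temperate weights and the sharp G\aa rding inequality \cite[Ch.~18]{Ho}. Multipliers are smoothly cut off outside the frequencies on which they act. All constants in this proof are independent of both $\e$ and $\delta$.

Replace $B$ by $\jb D^mB$ and $w$ by $\jb D^{m-1/2}w$, and likewise for $f_1$ and $f_0$. The system becomes
\[
\e\partial_Tw+i\Lambda w=P_1B+P_2\bar B+f_0,\qquad\partial_TB+i\Omega B=P_0w+f_1,\qquad P_j\in\Psi^{1/2}.
\]
Write $w=w[n]$. For $|K|\ge1$, one passes between $w$ and $(n,\bar n)$ by multipliers in $S^0$. There $n$ satisfies the first equation with $\lambda$ in place of $\Lambda$, and with scalar operators $P_1',P_2'\in\Psi^{1/2}$. On a time interval $[0,T_1]$, put $\loc v^2=\int\|\jb X^{-1}v\|^2dT$ and
\begin{align*}
\NN&=\sup\big(\|B\|+\e^{1/2}\|w\|\big)+\loc w+\loc{\jb D^{1/2}B},\\
\GG&=\|B(0)\|+\e^{1/2}\|w(0)\|+\int\big(\|f_1\|+\e^{-1/2}\|f_0\|\big)dT+\Big(\int\|B\|^2dT\Big)^{1/2}.
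\end{align*}
By Gronwall's inequality it suffices to prove that $\NN\lesssim\GG$.

\emph{Step 1: Local smoothing.} The matrix $\partial_1\Sigma(0)$ has norm $1<c$. So Lemma \ref{transport} applies near $\xi=0$ to $F=\Sigma-c\xi_1$, with $W=2+\arctan X_1$. For a solution of $\e\partial_Tv+i\Lambda v=f+f'$ with frequencies $|\e K|\le\delta$, it gives
\begin{equation}\label{LS}
\e^{1/2}\sup\|v\|+\loc v\lesssim\e^{1/2}\|v(0)\|+\|\jb Xf\|_{L^2_{T,X}}+\e^{-1/2}\int\|f'\|\,dT .
\end{equation}
Next, $\nabla\Omega=\omega''(k)K+O(\delta|K|)$ with $\omega''(k)$ positive definite. Split $B$ into a low frequency part and finitely many sectors, in each of which $e\cdot\nabla\Omega\gtrsim|K|$ for some unit vector $e$. The weights $2-\arctan(e\cdot X)$ and the sharp G\aa rding inequality give $\sup\|B\|+\loc{\jb D^{1/2}B}\lesssim\GG+\loc w$. Together with (\ref{LS}),
\begin{equation}\label{red}
\NN\lesssim\GG+\loc w .
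\end{equation}

\emph{Step 2: Nonresonant directions.} The symbol $|K|-cK_1$ vanishes in the two directions $K^\pm=(1,\pm\sqrt{c^2-1})/c$. A small $\alpha_1$ and a large $K_0$ will be chosen in Step 3, before $\delta_1$. Let $p^\pm\in S^0$ be real cutoffs supported in
\[
|K|\ge K_0,\qquad\big|K/|K|-K^\pm\big|\le\alpha_1,
\]
and equal to $1$ on the corresponding set with $2K_0$ and $\alpha_1/2$. Put $n_0=(1-p^+-p^-)(D)n$. On its spectrum, $|\lambda|\gtrsim|K|$ for $|K|\ge2K_0$, if $\delta_1$ is small. Therefore
\[
n_1:=\Big(\frac{(1-p^+-p^-)(1-\chi(\cdot/4K_0))}{i\lambda}\Big)(D)\,(P_1'B+P_2'\bar B)=Q_1B+Q_2\bar B,\qquad Q_j\in\Psi^{-1/2}.
\]
Apply (\ref{LS}) to $v=w[n_0-n_1]$. Its source consists of operators in $\Psi^0$ applied to $B$ and $\bar B$, a bounded multiplier applied to $f_0$, and $-\e w[\partial_Tn_1]$. In the last term we insert the equation for $B$. On the spectrum of $B$, the symbol $\e\Omega$ is $O(\delta)$ in $S^1$. So the terms $\e Q_j\Omega B$ and $\e Q_jP_0w$ contribute $O(\delta\NN)$, and the rest contribute $O(\GG)$. Since $\loc{w[n_1]}\lesssim\GG$, we obtain
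\begin{equation}\label{nonres}
\loc{w[n_0]}\lesssim\GG+\delta\NN .
\end{equation}

\emph{Step 3: Resonant directions.} Let $K_*$ be one of $K^\pm$ and let $p$ be its cutoff. Put $n_*=p(D)n$ and $B_\pm=p(\pm D)B$. The four sectors around $\pm K^+$ and $\pm K^-$ are disjoint, so $p(D)\bar n=p(D)\bar n_0$. Commuting the cutoffs through the equations, we find
\begin{align*}
\e\partial_Tn_*+i\lambda n_*&=P_1'B_++P_2'\overline{B_-}+\Psi^{-1/2}(B,\bar B)+O_{L^2}(\|f_0\|),\\
\partial_TB_\pm+i\Omega B_\pm&=P_\pm n_*^\pm+\Psi^{1/2}w[n_0]+\Psi^{-1/2}w+O_{L^2}(\|f_1\|).
\end{align*}
Here $n_*^-=\overline{n_*}$, and $P_\pm\in\Psi^{1/2}$, like $P_j'$, do not depend on the choice of $p$.

Let $v_1=K_*-ce_1$ and $v_2=\omega''(k)K_*$. On the spectra of $n_*$ and $B_\pm$, respectively,
\[
\nabla\lambda=v_1+O(\alpha_1+\delta),\qquad\nabla\Omega=\pm|K|\big(v_2+O(\alpha_1+\delta)\big).
\]
We have $v_1\ne0$, $K_*\cdot v_1=0$ and $K_*\cdot v_2>0$. Thus $v_1$ and $v_2$ are linearly independent, and $X=-sv_1+yv_2$ defines coordinates $(s,y)$. For $\kappa\ge1$ put $\alpha=\kappa^{-1}e^{-\pi\kappa}$ and
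\begin{align*}
W&=e^{\kappa\arctan s},& b&=W^{1/2}\jb s^{-1},\\
W_\pm&=e^{\kappa\arctan(s\mp\alpha y)\mp\arctan y},& b_\pm&=W_\pm^{1/2}\jb y^{-1}.
\end{align*}
Since $|\log(W_\pm/W)|\le\pi/2+\kappa\min(\alpha|y|,\pi)$, there is an absolute constant $C$ with
\begin{equation}\label{ratio}
W_\pm/W+W/W_\pm\le C\jb y .
\end{equation}

Choose $\alpha_1$ and $\delta_1$ much smaller than $\alpha$. In a conic neighbourhood of the spectrum of $B_\pm$, with $|\e K|\le 2\delta$, we then have $\nabla\Omega\cdot\nabla(s\mp\alpha y)\le0$, and hence $\nabla\Omega\cdot\nabla W_\pm\le-\frac12|K|b_\pm^2$. By the sharp G\aa rding inequality,
\[
\jb{i[\Omega,W_\pm]B_\pm,B_\pm}\le-\tfrac14z_\pm^2+C_\kappa\|B\|^2,\qquad z_\pm=\|b_\pm\jb D^{1/2}B_\pm\| .
\]
Near the spectrum of $n_*$ we have $\nabla\lambda\cdot\nabla s\le-\frac12$. Extend this symbol to $\tilde v\in S^0$ with $\tilde v\le-\frac13$, independently of $K_0$. All derivatives of $W$ of positive order are $O(b^2)$. So, when acting on $n_*$, the commutator $i[\lambda,W]$ equals $\kappa b\tilde v(D)b$ plus an operator with symbol of size $b^2\jb K^{-1}$. Also $\|b\jb D^{-1}n_*\|\le C_\kappa K_0^{-1}\|bn_*\|$. For $K_0$ large we conclude that
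\[
\jb{i[\lambda,W]n_*,n_*}\le-\tfrac\kappa4z^2,\qquad z=\|bn_*\| .
\]

It remains to bound the coupling. We have $\jb{Wn_*,P_1'B_+}=\jb{bn_*,Q\,b_+\jb D^{1/2}B_+}$, where
\[
Q=(W/W_+)^{1/2}\jb s\jb y\,P_1'\jb D^{-1/2}\quad\text{modulo }\Psi^{-1}.
\]
By (\ref{ratio}) and the rapid decay of $P_1'$ in $X$, the displayed operator is bounded on $L^2$ \emph{independently of $\kappa$}. The remainder contributes at most $C_\kappa\|B\|\,\|\jb X^{-1}w\|$. The terms with $P_2'$ and $P_\pm$ are treated in the same way. Hence
\[
\partial_T\Big(\e\int W|n_*|^2+\sum_\pm\int W_\pm|B_\pm|^2\Big)\le-\tfrac\kappa4z^2-\tfrac14(z_+^2+z_-^2)+C_*z(z_++z_-)+\mathcal E,
\]
where $C_*$ does not depend on $\kappa$, and $\int|\mathcal E|\,dT\le C_\kappa\NN(\GG+\loc{w[n_0]})$. Fix $\kappa=4+8C_*^2$. The right side is then at most $-z^2+\mathcal E$. Integrating in time and using (\ref{nonres}), we get
\[
\loc{w[n_*]}^2\lesssim\NN\GG+\delta\NN^2 .
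\]
Adding the two resonant parts and (\ref{nonres}), we see from (\ref{red}) that $\NN^2\lesssim\GG^2+\NN\GG+\delta\NN^2$. For $\delta_1$ small this gives $\NN\lesssim\GG$.
\end{proof}

\end{document}
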